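\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\def\reg{\operatorname{reg}}
\def\rank{\operatorname{rank}}
\def\codim{\operatorname{codim}}
\def\ev{\operatorname{ev}}
\def\mm{{\mathfrak m}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}

\begin{document}

\title[Reduction numbers and first coefficient ideals]{Reduction numbers and first coefficient ideals\\ in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rossi's conjecture predicts that the reduction numbers of an $\mm$-primary ideal $I$ in a Cohen-Macaulay local ring $A$ are at most $\rho(I)+1$, where $\rho(I) = e_1(I)-e_0(I)+\ell(A/I)$. For rings containing a field it is known in characteristic zero and in characteristic $p > \rho(I)$. We show that in the remaining characteristics the problem is governed by the first coefficient ideal $\check I$. If $w = \rho(\check I)$, then every reduction number of $I$ is at most $1+\max\{\rho(I),(w^3-w)/2\}$. This proves the conjectured inequality in every characteristic when $\rho(I)$ is large compared with $w$. For all $\mm$-primary ideals it gives a polynomial bound in $\rho(I)$ which depends neither on the dimension nor on the characteristic. We also prove the conjectured inequality for $p > w$ and for $w \le 2$.
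\end{abstract}

\maketitle

\section*{Introduction}

Let $(A,\mm)$ be a Cohen-Macaulay local ring of dimension $d \ge 1$ with infinite residue field $k$, let $I$ be an $\mm$-primary ideal, and let $J$ be a minimal reduction of $I$. The reduction number $r_J(I)$ is the least $n \ge 0$ with $I^{n+1} = JI^n$. It is the largest degree of a minimal generator of the Rees algebra $R(I)$ over $R(J)$. Rossi, Trung and Trung \cite{RTT} related it to the Castelnuovo-Mumford regularity of $R(I)$ and to the Ratliff-Rush closure. In dimension two, for $I \neq J$, they showed that $\reg R(I)$ is the least $n \ge r_J(I)$ for which $I^n$ is Ratliff-Rush closed. The general bounds for $\reg R(I)$ used in \cite{RTT} are powers of the multiplicity with exponent of order $(d-1)!$. For the reduction number one expects a far better estimate. Set
$$\rho(I) := e_1(I) - e_0(I) + \ell(A/I),$$
where $e_0(I)$ and $e_1(I)$ are the first two Hilbert coefficients of $I$. \medskip

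\noindent {\bf Conjecture} (Rossi). $r_J(I) \le \rho(I)+1$ for every minimal reduction $J$ of $I$. \medskip

Rossi \cite{Ro} proved this for $d \le 2$. In arbitrary dimension it holds if $\rho(I) \le 1$ \cite{GNO} and under various depth conditions; see \cite[Section 1]{Ku} for a list. Recently Kumashiro \cite{Ku} proved the conjecture for rings containing a field of characteristic zero or of characteristic $p > \rho(I)$. He showed that $y^{\rho(I)}I^2 \subseteq JI^{\rho(I)+1}$ for all $y \in I$, and then expressed products through powers. \par

The second step has no counterpart in small characteristic. In the algebra $k[y_1,\dots,y_c]/(y_1^p,\dots,y_c^p)$ the $p$-th power of every linear form is zero, while the top degree $c(p-1)$ is arbitrarily large. So the vanishing of powers does not bound $r_J(I)$ by any function of $\rho(I)$. The aim of this paper is to supply the missing relations. \par

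Our tool is a relative of the Ratliff-Rush closure $\tilde I$. Recall that $\tilde I$ is the largest ideal containing $I$ with the same Hilbert polynomial. Shah's {\em first coefficient ideal} $\check I$ is the largest ideal containing $I$ with the same $e_0$ and $e_1$ \cite{Sh}. It lies between $\tilde I$ and the integral closure of $I$. Put
$$\rho := \rho(I), \qquad w := \rho(\check I) = \rho - \ell(\check I/I).$$
Our main result says that if $A$ contains a field, of any characteristic, then
$$r_J(I) \le 1 + \max\Big\{\rho,\ \frac{w^3-w}{2}\Big\}.$$
Hence the conjecture holds whenever $2\rho \ge w^3-w$. Since $w \le \rho$, we also see that $r_J(I)$ is always bounded by a cubic polynomial in $\rho$. We are not aware of an earlier polynomial bound in $\rho$ alone for $d \ge 3$ and small $p$. The exponent $3$ can be lowered to $2$ if $I = \check I$, and to $3/2$ if $I$ is integrally closed. \par

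We prove further that the conjecture holds if $p > w$ or if $w \le 2$. If the dimension is allowed to appear, there is the linear estimate
$$r_J(I) \le \max\{\rho+1,\ 7dw\}.$$
All these statements hold for every minimal reduction $J$. They fall short of the full conjecture: we do not decide it when $p$ is small and $w$ is comparable to $\rho$, and we do not treat mixed characteristic. \par

The proof rests on the following alternative. Suppose that some product of $n$ elements of $I$ lies outside $JI^{n-1}$. If it involves few variables in an essential way, then some variable occurs to a high power, and a Cayley-Hamilton relation applies. If it involves many variables, then its factors can be chosen in any prescribed subspaces of small codimension. We construct such subspaces whose product is zero modulo $J$. Their total codimension is at most $w(w+1)/2$, however large $d$, $\rho$ and the number of generators of $I$ may be. \par

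The splitting of the Sally module over a polynomial ring, and the use of the Cayley-Hamilton theorem on it, are taken from \cite{Ku}. Determinants with different elements of $I$ on the diagonal go back to Rossi \cite{Ro}; see also \cite{KNSS}. The estimate $w(w+1)/2$ uses an argument of Flanders and Atkinson on spaces of matrices of bounded rank \cite{Fl,At}. \par

There are four sections. Section 1 describes the saturation of the Sally module in terms of $\check I$. Section 2 constructs two families of relations modulo $J$. Section 3 deals with graded algebras whose linear forms are nilpotent of bounded order. In Section 4 we combine these results to bound the reduction number.

\section{The Sally module and the first coefficient ideal}

From now on $A$, $I$, $J$, $\rho$ and $w$ are as in the introduction, and {\em we assume that $A$ contains a field}. The Hilbert coefficients are normalized by
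$$\ell(A/I^n) = e_0(I)\binom{n+d-1}{d} - e_1(I)\binom{n+d-2}{d-1} + O(n^{d-2}).$$
For $d = 1$ the error terms of this kind are integers, hence zero for large $n$. \par

Completion does not change lengths or reduction numbers, and it induces a bijection on $\mm$-primary ideals. So we may assume that $A$ is complete, and we fix a coefficient field $k \subset A$. Write $J = (x_1,\dots,x_d)$, where $x_1,\dots,x_d$ is a regular sequence. Let $R := R(I) = \oplus_{n \ge 0}I^nt^n$. The elements $X_i := x_it$ generate a polynomial ring
$$B := k[X_1,\dots,X_d] \subseteq R.$$
We consider the graded $B$-modules
$$K := \bigoplus_{n \ge 1}IJ^{n-1}t^n \ \subseteq\ R_+ \ \subseteq\ tA[t].$$
Up to a shift, $R_+/K$ is the Sally module of Vasconcelos \cite{Va}. \par

Choose $k$-subspaces $C' \subseteq C \subseteq A$ with $A = C \oplus J = C' \oplus I$. Let $P$ be the $B$-submodule of $tA[t]$ generated by $C't$ and the spaces $Ct^j$, $j \ge 2$. Set $S := R_+ \cap P$. The next lemma is a variant of \cite[Section 2]{Ku}.

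\begin{Lemma} \label{splitting}
{\rm (i)} $P$ is free over $B$, on bases of the spaces $C't$ and $Ct^j$, $j \ge 2$. Moreover, $tA[t] = K \oplus P$ and $R_+ = K \oplus S$. \par
{\rm (ii)} $S$ is a finitely generated $B$-module of rank $\rho$. \par
{\rm (iii)} $\ell(I^n/IJ^{n-1}) = \dim_k S_n \le \rho \dim_k B_{n-1}$ for all $n \ge 1$.
\end{Lemma}

\begin{proof}
The associated graded ring of $J$ is a polynomial ring over $A/J$. Hence $J^n/J^{n+1}$ is the direct sum of the copies $x^\alpha C$ of $C$ with $|\alpha| = n$. Since $C = C' \oplus (C \cap I)$, we get
$$A = IJ^{n-1} \oplus \bigoplus_{|\alpha| \le n-2}x^\alpha C \oplus \bigoplus_{|\alpha| = n-1}x^\alpha C'.$$
This proves (i), because $K \subseteq R_+$. \par

For $n \ge 2$ we have $(S/B_+S)_n \cong I^n/JI^{n-1}$. This space is finite-dimensional, and zero for large $n$. As $S_1 = 0$, the module $S$ is finitely generated. Using $\dim_k C = e_0(I)$ we obtain
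\begin{align*}
\dim_k S_n & = e_0(I)\binom{n+d-2}{d} + \ell(A/I)\binom{n+d-2}{d-1} - \ell(A/I^n)\\
& = \rho\binom{n+d-2}{d-1} + O(n^{d-2}).
\end{align*}
This gives (ii). By (ii), the projection of $P$ onto a suitable set of $\rho$ basis elements is injective on $S$. These elements have positive degrees, so (iii) follows.
\end{proof}

Let $W$ be the saturation of $S$ in $P$:
$$W := \{f \in P \mid gf \in S \text{ for some } 0 \neq g \in B\}.$$
It is a graded submodule of a finitely generated free summand of $P$, and it has rank $\rho$. Put $M := K \oplus W$. Then
$$M = \{f \in tA[t] \mid gf \in R_+ \text{ for some } 0 \neq g \in B\}.$$
This description shows that $M$ is an $R$-module and that it is closed under products. The following fact is closely related to Ciuperc\u a's description of the $S_2$-ification of a Rees algebra \cite{Ci}.

\begin{Lemma} \label{first}
$M_1 = \check I t$. In particular, $\dim_k W_1 = \rho - w$.
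\end{Lemma}

\begin{proof}
Write $M_1 = Lt$. Then $L$ is an ideal containing $I$, and $L^nt^n \subseteq M_n$. Since $W/S$ is a finitely generated torsion $B$-module,
$$\ell(L^n/I^n) \le \dim_k (W/S)_n = O(n^{d-2}).$$
Hence $L$ is a proper ideal with the same $e_0$ and $e_1$ as $I$, so $L \subseteq \check I$. \par

Conversely, let $f \in \check I$. The class of $ft$ generates a $B$-submodule of $\oplus_{n \ge 1} \check I^{\,n}t^n/I^nt^n$. Since $\ell(\check I^{\,n}/I^n) = O(n^{d-2})$, this submodule is not free. Thus $ft \in M_1$. The last assertion follows from $M_1 = It \oplus W_1$.
\end{proof}

We want to bound the number of generators of $W$ in degree two. For this we need a lemma on vectors of linear forms.

\begin{Lemma} \label{linear}
Let $E$ be a finite-dimensional $k$-vector space and $L$ a subspace of $B_1 \otimes_k E$. Let $u$ be the rank of the submodule $BL$ of $B \otimes_k E$. Assume that no nonzero element of $E$ has a nonzero multiple in $BL$. Then $\dim_k L \le u(u+1)/2$.
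\end{Lemma}

\begin{proof}
We use induction on $u$, the case $u = 0$ being clear. Regard the elements of $L$ as linear maps $k^d \to E$. Since $k$ is infinite, there are $\xi \in k^d$ and $v_1,\dots,v_u \in L$ such that $v_1(\xi),\dots,v_u(\xi)$ is a basis of $L(\xi) := \{v(\xi) \mid v \in L\}$. Let $L' := \{v \in L \mid v(\xi) = 0\}$. Then $\dim_k L = u + \dim_k L'$. \par

Take $v \in L'$ and $\eta \in k^d$. We have $v_1 \wedge \cdots \wedge v_u \wedge v = 0$. Evaluate this at $\xi + \tau\eta$, where $\tau$ is a variable. Since $v(\xi+\tau\eta) = \tau v(\eta)$, we may divide by $\tau$ and then put $\tau = 0$. This yields
$$v_1(\xi) \wedge \cdots \wedge v_u(\xi) \wedge v(\eta) = 0.$$
Hence $BL' \subseteq B \otimes_k L(\xi)$. If $BL'$ had rank $u$, every nonzero element of $L(\xi)$ would have a nonzero multiple in $BL'$, contrary to the assumption. So $\rank BL' \le u-1$, and the induction hypothesis gives $\dim_k L' \le u(u-1)/2$.
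\end{proof}

\begin{Theorem} \label{structure}
There is a decomposition of graded $B$-modules $W = BW_1 \oplus W'$, where $BW_1$ is free of rank $\rho-w$, the module $W'$ has rank $w$, and
$$\dim_k W'_2 \le \frac{w(w+1)}{2}.$$
\end{Theorem}

\begin{proof}
Write $P_1 = W_1 \oplus E$. Let $P'$ be the submodule of $P$ generated by $E$ and the spaces $Ct^j$, $j \ge 2$. Then $P = BW_1 \oplus P'$, so $W = BW_1 \oplus W'$ with $W' := W \cap P'$. The ranks are given by Lemma \ref{first}. Note that $W'_1 = 0$. \par

We have $W'_2 \subseteq (B_1 \otimes_k E) \oplus Ct^2$. Let $L$ be the kernel of the projection $W'_2 \to Ct^2$, and let $b$ be the dimension of its image. Liftings of a basis of this image are $B$-linearly independent modulo $B \otimes_k E$. Therefore $\rank BL \le w-b$. If an element of $E$ has a nonzero multiple in $BL$, then it belongs to $W'_1 = 0$, because $W$ is saturated. So Lemma \ref{linear} applies and gives
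$$\dim_k W'_2 \le b + \frac{(w-b)(w-b+1)}{2} \le \frac{w(w+1)}{2}. \qedhere$$
\end{proof}

\begin{Corollary} \label{square}
{\rm (i)} If $I = \check I$, then $\ell(I^2/JI) \le \rho(\rho+1)/2$. \par
{\rm (ii)} If $I$ is integrally closed, then $\ell(I^2/JI) \le \rho$.
\end{Corollary}

\begin{proof}
We have $I^2/JI \cong S_2$. If $I = \check I$, then $W' = W$ and $w = \rho$, so (i) follows from Theorem \ref{structure}. If $I$ is integrally closed, then $I^2 \cap J = JI$ by the theorem of Huneke and Itoh \cite{Hu,It}. This means that the projection $S_2 \to Ct^2$ is injective. Hence a basis of $S_2$ is linearly independent over $B$.
\end{proof}

The bound in Theorem \ref{structure} cannot be improved.

\begin{Example}
{\rm Let $d \ge 2$. Let $A$ be the quotient of the power series ring over $k$ in the variables $x_i$, $y_i$, $z_{ij}$, $1 \le i < j \le d$ for the last ones and $1 \le i \le d$ for the others, by the following elements: all $y_iy_j$, all $y_lz_{ij}$, all products of two distinct $z_{ij}$, and all $z_{ij}^2 - (x_iy_j-x_jy_i)$. Let $J = (x_1,\dots,x_d)$, and let $I$ be generated by $J$ and the $z_{ij}$. This is a case of the construction in \cite[Theorem 4.1]{Ku}. By its proof, $A$ is free over $k[[x_1,\dots,x_d]]$ with basis $1, y_i, z_{ij}$. Let $C$ be spanned by this basis and $C'$ by $1$ and the $y_i$. Then $S$ is generated by the Koszul relations $X_i(y_jt)-X_j(y_it)$. They generate a saturated submodule of $P$. Hence $W = S$, $\check I = I$, $w = \rho = d-1$ and $\dim_k W'_2 = w(w+1)/2$. For $d \ge 3$ the module $W$ is not free.}
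\end{Example}

\section{Relations modulo a minimal reduction}

Fix a finite-dimensional $k$-subspace $V$ of $I$ which generates $I$ as an ideal, and let $Q$ be the symmetric algebra of $V$ over $k$. Let $T := B \otimes_k Q$, a standard graded polynomial ring. The inclusion $B \subseteq R$ and the map $y \mapsto yt$, $y \in V$, define a graded homomorphism $T \to R$. Through it $T$ acts on $R$ and on $M$. \par

Let $N := B_+R = \oplus_{n \ge 1}JI^{n-1}t^n$. This is an ideal of $R$, and
\begin{equation} \label{KN}
K_n \subseteq N \quad \text{for all } n \ge 2.
\end{equation}
Let $\fa$ be the kernel of the map $Q \to R/N$. Then $(Q/\fa)_n$ embeds into $I^n/JI^{n-1}$ and generates it as an $A$-module, for $n \ge 1$. Consequently,
\begin{equation} \label{top}
r_J(I) = \max\{n \mid (Q/\fa)_n \neq 0\}.
\end{equation}

Our first family of relations extends \cite[Proposition 3.2]{Ku}. It allows a different element of $I$ for each direct summand of $W$.

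\begin{Proposition} \label{powers}
Let $W = W^{(1)} \oplus \cdots \oplus W^{(m)}$ be a decomposition into graded $B$-modules of ranks $w_1,\dots,w_m$. Then
$$y_1^{w_1}\cdots y_m^{w_m}Q_2 \subseteq \fa \quad \text{for all } y_1,\dots,y_m \in V.$$
\end{Proposition}

\begin{proof}
If $\rho = 0$, then $R_2 = K_2$ and the assertion follows from \eqref{KN}. Let $\rho > 0$. The $T$-module $\mathcal W := W \otimes_k Q$ is finitely generated and torsion-free of rank $\rho$. Let $\pi: M = K \oplus W \to W$ be the projection. Since $\pi$ is $B$-linear, there is a $T$-linear endomorphism $\Theta$ of $\mathcal W$ with
$$\Theta(f \otimes 1) = f \otimes y_i - \pi(y_itf) \otimes 1 \quad \text{for } f \in W^{(i)}.$$
Let $\ev: \mathcal W \to M$ be the $T$-linear map with $\ev(f \otimes 1) = f$. If $f \in W^{(i)}$ is homogeneous, then $\ev\Theta(f \otimes 1) = y_itf - \pi(y_itf)$ is an element of $K$ of degree at least two. By \eqref{KN} we get
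$$\ev\Theta(\mathcal W) \subseteq N.$$

Extend $\Theta$ to the field of fractions of $T$. The coefficients of its characteristic polynomial lie in every localization of $T$ at a prime of height one, because $\mathcal W$ is free there. Hence they lie in $T$. Let $\Delta := \det\Theta$. The Cayley-Hamilton theorem gives $\Delta\mathcal W \subseteq \Theta(\mathcal W)$, and therefore $\Delta W \subseteq N$. Since $R_2 \subseteq K_2 + W$, we obtain $\Delta R_2 \subseteq N$. \par

It remains to compute $\Delta$ modulo $B_+T$. Choose homogeneous elements $f_1,\dots,f_\rho$ of the summands $W^{(i)}$ which form a basis of $W$ over the field of fractions of $B$. In this basis, the matrix of $\Theta$ is $Y-H$. Here $Y$ is diagonal and has $w_i$ entries equal to $y_i$. The entry of $H$ in position $(u,v)$ is a homogeneous fraction of $B$ of degree $1+\deg f_v-\deg f_u$. So $\Delta$ is homogeneous of degree $\rho$, and its part of degree $\rho$ in the variables of $Q$ is $y_1^{w_1}\cdots y_m^{w_m}$. As $\Delta \in T$, the remaining terms lie in $B_+T$. They map $R_2$ into $N$. Hence $y_1^{w_1}\cdots y_m^{w_m}R_2 \subseteq N$.
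\end{proof}

The module $BW_1$ is a direct sum of $\rho-w$ free modules of rank one. So Theorem \ref{structure} and Proposition \ref{powers} give the following.

\begin{Corollary} \label{wpower}
$y^wQ_{\rho-w+2} \subseteq \fa$ for all $y \in V$.
\end{Corollary}

\begin{Theorem} \label{exact}
Assume that $k$ has characteristic $p > 0$ and that $W$ is a direct sum of graded $B$-modules of ranks less than $p$. Then $r_J(I) \le \rho+1$. This applies in particular if $p > w$, or if $W$ is free.
\end{Theorem}

\begin{proof}
Let $w_1,\dots,w_m$ be the ranks of the summands. Since $w_i!$ is invertible in $k$, the space $Q_{w_i}$ is spanned by the powers $y^{w_i}$, $y \in V$. Hence $Q_{\rho+2} \subseteq \fa$ by Proposition \ref{powers}, and we conclude by \eqref{top}. If $p > w$, we use the decomposition of Theorem \ref{structure}.
\end{proof}

The same proof gives Kumashiro's theorem in characteristic zero. Note also that $W$ is reflexive, being saturated in a free module. So it is free for $d \le 2$, and we recover Rossi's theorem for rings containing a field. \par

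The second family of relations contains no powers. It has lower degree than the first one, but its factors have to be taken from certain subspaces.

\begin{Proposition} \label{product}
Let $a := \rho-w$. There are subspaces $U \subseteq Q_2$ and $V_1,\dots,V_a \subseteq V$ such that $UV_1\cdots V_a \subseteq \fa$ and
$$\codim U + \codim V_1 + \cdots + \codim V_a \le \frac{w(w+1)}{2}.$$
\end{Proposition}

\begin{proof}
Let $\varphi: M = K \oplus BW_1 \oplus W' \to W'$ be the projection, and let $\epsilon_1,\dots,\epsilon_a$ be a basis of $W_1$. Define a chain of subspaces of $W'_2$ by
$$Z_0 := \varphi(R_2), \qquad Z_j := Z_{j-1} + \varphi(V\epsilon_j), \quad j = 1,\dots,a,$$
where $V \subseteq T$ acts on $M$ as above. Let $U$ be the kernel of the composite $Q_2 \to R_2 \to Z_0$, and set
$$V_j := \{y \in V \mid \varphi(y\epsilon_j) \in Z_{j-1}\}.$$
Then $\codim U \le \dim_k Z_0$ and $\codim V_j = \dim_k Z_j/Z_{j-1}$. The sum of these numbers is at most $\dim_k W'_2$, which is bounded by Theorem \ref{structure}. \par

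Take $y_j \in V_j$ for $j = 1,\dots,a$. By the definition of $V_j$ there are $z_{ji} \in V$ and $h_j \in R_2$ such that $y_j\epsilon_j - \sum_{i<j}z_{ji}\epsilon_i - h_j$ is killed by $\varphi$. The kernel of $\varphi$ in degree two is $K_2 \oplus B_1W_1$. Hence there are $b_{ji} \in B_1$ with
$$y_j\epsilon_j - \sum_{i<j}z_{ji}\epsilon_i - \sum_{i=1}^a b_{ji}\epsilon_i \in R_2, \qquad j = 1,\dots,a.$$
Let $\delta \in T$ be the determinant of the coefficient matrix of this system, with $\delta = 1$ if $a = 0$. Multiplication by the adjugate matrix shows that $\delta\epsilon_i \in R$ for all $i$. Modulo $B_+T$ the matrix is triangular, so $\delta \equiv y_1\cdots y_a$ modulo $B_+T$. \par

Now let $f \in U$. Its image $\bar f$ in $R_2$ is killed by $\varphi$. Thus $\bar f = \kappa + \sum_i b_i\epsilon_i$ with $\kappa \in K_2$ and $b_i \in B_1$. By \eqref{KN},
$$\delta\bar f = \delta\kappa + \sum_i b_i(\delta\epsilon_i) \in N.$$
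Since $B_+T\bar f \subseteq N$, it follows that $y_1\cdots y_af \in \fa$.
\end{proof}

\section{Algebras with nilpotent linear forms}

In this section $w \ge 2$ is an arbitrary integer. We consider a graded quotient $G$ of $Q$ such that
\begin{equation} \label{nil}
y^w = 0 \text{ in } G \text{ for all } y \in V.
\end{equation}
The next lemma says that such an algebra must be large in low degrees if it survives up to a high degree.

\begin{Lemma} \label{monomial}
Assume \eqref{nil} and $G_n \neq 0$. Then \par
{\rm (i)} $n \le (w-1)\dim_k G_1$; \par
{\rm (ii)} $n \le (w-1)c+1$, where $c$ is the largest integer with $c(c+1)/2 \le \dim_k G_2$; \par
{\rm (iii)} $w^{n/(w-1)} \le n+1+\sum_{j=2}^n\dim_k G_j$.
\end{Lemma}

\begin{proof}
We may assume $n \ge 1$. Fix a basis of $V$ and a monomial order on $Q$. The monomials outside the initial ideal of the defining ideal of $G$ form a basis of $G$, and this set is closed under taking divisors. It contains a monomial $\mu = y_1^{\alpha_1}\cdots y_m^{\alpha_m}$ of degree $n$, in distinct variables $y_i$, with all $\alpha_i \ge 1$. By \eqref{nil} we have $\alpha_i \le w-1$. The divisors of $\mu$ are linearly independent in $G$. \par

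There are $m$ divisors of degree one, which gives (i). \par

There are $\binom m2+u$ divisors of degree two, where $u$ is the number of indices with $\alpha_i \ge 2$. Hence $\binom m2+u < \binom{c+2}2$. If $m \le c$, then $n \le (w-1)c$. Otherwise $m = c+1$ and $u \le c$, so that $n \le (w-1)c+1$. This proves (ii). \par

By the convexity of the exponential function, $\alpha+1 \ge w^{\alpha/(w-1)}$ for $0 \le \alpha \le w-1$. So $\mu$ has $\prod_i(\alpha_i+1) \ge w^{n/(w-1)}$ divisors. At most $n+1$ of them have degree less than two. This proves (iii).
\end{proof}

Recall that $G$ is {\em Gorenstein of socle degree $n$} if $\dim_k G_n = 1$, $G_j = 0$ for $j > n$, and $gG_{n-j} \neq 0$ for every nonzero $g \in G_j$. If the socle degree is large, a product of subspaces of small total codimension cannot vanish.

\begin{Proposition} \label{avoid}
Assume that $G$ is Gorenstein of socle degree $n$ and satisfies \eqref{nil}. Let $U \subseteq Q_2$ and $V_1,\dots,V_a \subseteq V$ be subspaces whose codimensions add up to at most $D$. If
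$$n \ge a+2 \quad \text{and} \quad n \ge (w-1)D+2,$$
then the image of $UV_1\cdots V_a$ in $G$ is not zero.
\end{Proposition}

\begin{proof}
Put $c_0 := \codim U$ and $c_j := \codim V_j$. We build a nonzero product $g \in G$ one factor at a time, and we treat the proper subspaces first. \par

If $c_0 = 0$, we start with $g = 1$. If $c_0 > 0$, we start with an element of $U$ which is nonzero in $G$. Such an element exists. Otherwise $\dim_k G_2 \le D$, and Lemma \ref{monomial}(ii) would give $n \le (w-1)D+1$. \par

Next we run through the indices $j \ge 1$ with $c_j > 0$. When we reach $j$, the product $g \neq 0$ formed so far has degree
$$\deg g \le 1+D-c_j.$$
Indeed, a factor from $U$ has degree $2 \le 1+c_0$, and a factor from an earlier $V_i$ has degree $1 \le c_i$. The algebra $G' := G/(0:g)$ satisfies \eqref{nil}, and it is nonzero in degree $n-\deg g$. We have
$$n-\deg g \ge (w-2)D+c_j+1 > (w-1)c_j.$$
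By Lemma \ref{monomial}(i) this forces $\dim_k G'_1 > c_j$. So $V_j$ has nonzero image in $G'$. In other words, there is $y \in V_j$ with $yg \neq 0$. We replace $g$ by $yg$ and continue. \par

The subspaces which have not been used are equal to $V$ or to $Q_2$. Their product is $Q_m$, where $m+\deg g = a+2 \le n$. Since $G$ is Gorenstein of socle degree $n$, we have $gG_m \neq 0$.
\end{proof}

\section{Bounds for the reduction number}

We return to the notation of Sections 1 and 2. In particular $w = \rho(\check I)$. A failure of Rossi's bound produces an algebra of the kind just studied.

\begin{Lemma} \label{Gorenstein}
Assume that $n := r_J(I) \ge \rho+2$. Then $w \ge 2$, and $Q/\fa$ has a Gorenstein quotient $G$ of socle degree $n$ which satisfies \eqref{nil}.
\end{Lemma}

\begin{proof}
By \eqref{top} there is a nonzero linear form $\lambda$ on $Q_n$ which vanishes on $\fa_n$. Let $\fb$ be the graded ideal with $\fb_j = \{f \in Q_j \mid \lambda(fQ_{n-j}) = 0\}$ for $j \le n$ and $\fb_j = Q_j$ for $j > n$. Then $\fa \subseteq \fb$, and $G := Q/\fb$ is Gorenstein of socle degree $n$. Since $n-w \ge \rho-w+2$, Corollary \ref{wpower} gives $y^wQ_{n-w} \subseteq \fa$ for all $y \in V$. Hence $y^w \in \fb$. As $G_n \neq 0$, this is only possible for $w \ge 2$.
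\end{proof}

\begin{Theorem} \label{main}
Let $A$ be a Cohen-Macaulay local ring of positive dimension which contains a field and has infinite residue field. Let $I$ be an $\mm$-primary ideal, $\rho = \rho(I)$ and $w = \rho(\check I)$. Then
$$r_J(I) \le 1+\max\Big\{\rho,\ \frac{w^3-w}{2}\Big\}$$
for every minimal reduction $J$ of $I$.
\end{Theorem}

\begin{proof}
Put $n := r_J(I)$ and $D := w(w+1)/2$, so that $(w-1)D = (w^3-w)/2$. Suppose that the inequality fails. Then $n \ge \rho+2$ and $n \ge (w-1)D+2$. Let $G$ be the algebra of Lemma \ref{Gorenstein}, and let $U,V_1,\dots,V_a$ be the subspaces of Proposition \ref{product}. Their product lies in $\fa$, so it is zero in $G$. Since $n \ge \rho+2 \ge a+2$, this contradicts Proposition \ref{avoid}.
\end{proof}

Since $w \le \rho$, we obtain a bound in terms of $\rho$ alone.

\begin{Corollary} \label{cubic}
If $\rho \ge 2$, then $r_J(I) \le (\rho^3-\rho)/2+1$.
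\end{Corollary}

For ideals which equal their first coefficient ideal, the relations of Proposition \ref{product} are quadrics. This leads to smaller exponents. The second case below includes $I = \mm$.

\begin{Theorem} \label{closed}
Assume that $\rho \ge 2$. \par
{\rm (i)} If $I = \check I$, then $r_J(I) \le \rho^2-\rho+1$. \par
{\rm (ii)} If $I$ is integrally closed, then $r_J(I) \le (\rho-1)\sqrt{2\rho}+1$.
\end{Theorem}

\begin{proof}
Both bounds are at least $\rho+1$, so we may assume that $n := r_J(I) \ge \rho+2$. Let $G$ be as in Lemma \ref{Gorenstein}. Then $\dim_k G_2 \le \ell(I^2/JI)$. By Corollary \ref{square}, the number $c$ in Lemma \ref{monomial}(ii) is at most $\rho$ in case (i), and at most $\sqrt{2\rho}$ in case (ii). The assertions now follow from $n \le (w-1)c+1$ and $w \le \rho$.
\end{proof}

\begin{Corollary} \label{cases}
The inequality $r_J(I) \le \rho+1$ holds, in every dimension and every characteristic, if $2\rho \ge w^3-w$ or if $w \le 2$.
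\end{Corollary}

\begin{proof}
The first case is immediate from Theorem \ref{main}. It covers $w \le 1$, and also $w = 2$ with $\rho \ge 3$. If $w = \rho = 2$, then $I = \check I$, and Theorem \ref{closed}(i) gives $r_J(I) \le 3$.
\end{proof}

In a fixed dimension the cubic term can be replaced by a linear one. The proof is a count of generators in the spirit of Eakin and Sathaye \cite{ES}, but it does not require $J$ to be general.

\begin{Theorem} \label{dimension}
For every minimal reduction $J$ of $I$ we have $r_J(I) \le \max\{\rho+1,\ 7dw\}$.
\end{Theorem}

\begin{proof}
Suppose that $n := r_J(I) \ge \rho+2$ and $n = \tau dw$ with a real number $\tau \ge 7$. By Corollary \ref{cases} we have $w \ge 3$. Let $G$ be as in Lemma \ref{Gorenstein}. For $j \ge 2$, Lemma \ref{splitting}(iii) gives
$$\dim_k G_j \le \ell(I^j/JI^{j-1}) \le \rho\dim_k B_{j-1}.$$
By Lemma \ref{monomial}(iii) it follows that
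$$w^{\tau d} \le w^{n/(w-1)} \le n+1+\rho\binom{n+d}{d} \le n\binom{n+d}{d}.$$
Since $\tau w \ge 21$, we have $n \le (\tau w)^d$ and
$$\binom{n+d}{d} \le \big(2.72\,(\tau w+1)\big)^d \le (3\tau w)^d.$$
Taking $d$-th roots we get $w^\tau \le 3\tau^2w^2$. Hence $3^{\tau-2} \le 3\tau^2$, which is false for $\tau \ge 7$.
\end{proof}

The term $\rho+1$ in Theorems \ref{main} and \ref{dimension} is attained in every dimension and every characteristic.

\begin{Example}
{\rm Let $e \ge 3$, $A = k[[u^e,u^{e+1},\dots,u^{2e-1}]]$, $I = (u^e,u^{e+1})$ and $J = (u^e)$. The ideal $I^n$ consists of the power series with exponents in $\{ne,\dots,ne+n\}$ or at least $(n+1)e$. Hence $r_J(I) = e-1$, $e_0(I) = e$ and $e_1(I) = \ell(A/I) = e-1$. Moreover $I^n = \mm^n$ for $n \ge e-1$, so $\check I = \mm$. We obtain $\rho = e-2$, $w = 0$ and $r_J(I) = \rho+1$. These values do not change if we adjoin power series variables to $A$ and add them to $I$ and $J$.}
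\end{Example}

\begin{Remark}
{\rm By Theorem \ref{exact}, Corollary \ref{cases} and Theorem \ref{dimension}, a counterexample to Rossi's conjecture in a ring containing a field must have characteristic $p > 0$ and satisfy
$$\max\{p,3\} \le w \le \rho < \min\Big\{\frac{w^3-w}{2},\ 7dw-1\Big\}.$$
In addition, $W$ must have an indecomposable graded summand of rank at least $p$. We do not know whether such an ideal exists. In mixed characteristic the splitting in Lemma \ref{splitting} is not available, and our arguments do not apply.}
\end{Remark}

\begin{thebibliography}{99}

\bibitem{At}
M.~D. Atkinson,
Primitive spaces of matrices of bounded rank II,
J. Austral. Math. Soc. Ser. A 34 (1983), 306--315.

\bibitem{Ci}
C. Ciuperc\u a,
First coefficient ideals and the $S_2$-ification of a Rees algebra,
J. Algebra 242 (2001), 782--794.

\bibitem{ES}
P. Eakin and A. Sathaye,
Prestable ideals,
J. Algebra 41 (1976), 439--454.

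\bibitem{Fl}
H. Flanders,
On spaces of linear transformations with bounded rank,
J. London Math. Soc. 37 (1962), 10--16.

\bibitem{GNO}
S. Goto, K. Nishida and K. Ozeki,
The structure of Sally modules of rank one,
Math. Res. Lett. 15 (2008), 881--892.

\bibitem{Hu}
C. Huneke,
Hilbert functions and symbolic powers,
Michigan Math. J. 34 (1987), 293--318.

\bibitem{It}
S. Itoh,
Integral closures of ideals generated by regular sequences,
J. Algebra 117 (1988), 390--401.

\bibitem{KNSS}
Y. Kinoshita, K. Nishida, K. Sakata and R. Shinya,
An upper bound on the reduction number of an ideal,
arXiv:0711.4880.

\bibitem{Ku}
S. Kumashiro,
Rossi's conjecture and the ubiquity of Sally modules,
arXiv:2612.34256.

\bibitem{Ro}
M.~E. Rossi,
A bound on the reduction number of a primary ideal,
Proc. Amer. Math. Soc. 128 (2000), 1325--1332.

\bibitem{RTT}
M.~E. Rossi, D.~T. Trung and N.~V. Trung,
Castelnuovo-Mumford regularity and Ratliff-Rush closure,
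J. Algebra 504 (2018), 568--586.

\bibitem{Sh}
K. Shah,
Coefficient ideals,
Trans. Amer. Math. Soc. 327 (1991), 373--384.

\bibitem{Va}
W.~V. Vasconcelos,
Hilbert functions, analytic spread, and Koszul homology,
Contemp. Math. 159 (1994), 401--422.

\end{thebibliography}
\end{document}
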